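# Regulating a Monopolist with Taxes Alone: Sharp Welfare Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much welfare is lost when a regulator may tax a monopolist but may not subsidize it? We answer this question for a firm with any number of products and a privately known convex cost function. When revenue is concave in output, an explicit tax computed from demand alone secures about 53.9% of first-best surplus at every cost realization. The tax leaves the firm its revenue averaged over rescaled outputs. No larger share can be guaranteed, even by a regulator who has a prior and faces one product with constant marginal cost. We characterize the sharp share for every positive welfare weight on profit. Price caps guarantee no positive share. Without concave revenue, taxes combined with random rationing guarantee 29.5%, and no policy guarantees 37.9%.

**Keywords:** monopoly regulation, no subsidy, multiproduct firm, robust mechanism design

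**JEL Classification Codes:** L51, L43, D82

## 1 Introduction

A regulator who values profit and consumer surplus equally can make a monopolist efficient without knowing its costs. She lets it keep its revenue and pays it the consumer surplus as well (Loeb and Magat, 1979). Such payments are often illegal or unaffordable. Wei and Zou (2025) therefore study the model of Baron and Myerson (1982) with taxes as the only transfers. For one product and constant marginal cost, they give conditions for laissez-faire and for a progressive price cap to be optimal, and they describe taxes as an imperfect substitute for subsidies. Their analysis leaves open how imperfect the substitute is, and what a regulator should do when the firm's technology cannot be summarized by one number.

This paper addresses both questions. The firm sells any number of products, which may be substitutes or complements. Its private information is an entire convex cost function. The regulator knows demand but needs no prior over costs.

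The main result concerns markets in which revenue $R$ is concave in output, the multiproduct version of Wei and Zou's demand assumption. Suppose a firm that produces the output vector $q$ is allowed to keep

$$
r(q)=\frac12\int_0^2R(tq)\,dt. \tag{1}
$$

This never exceeds $R(q)$, so it requires no subsidy. Whatever its cost function, the firm then chooses an output that yields at least half of first-best surplus. Better averaging weights raise the share to $\rho_1\approx0.539$, and this number cannot be improved (Proposition 1). The bound is already tight in Wei and Zou's model, with a known prior. In the worst case, then, many products, nonlinear costs and the lack of a prior cause no additional loss. The same construction gives the sharp share for every positive weight on profit.

Two further results show what the guarantee depends on. Taxes are essential: regulation without transfers can lose almost all the surplus (Proposition 2). Concavity of revenue is not essential if the regulator can ration consumers at random: a share of $1/(2+2\ln2)$ is then attainable in every market (Proposition 3). For a utilitarian regulator, the best worst-case shares are as follows.

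| Instruments | Concave revenue | Arbitrary demand |
|---|---|---|
| Restrictions on prices only | $0$ | $0$ |
| Taxes | $\rho_1\approx0.539$ | $0$ |
| Taxes and rationing | $\rho_1\approx0.539$ | between $0.295$ and $0.379$ |
| Taxes and subsidies | $1$ | $1$ |

**Related Literature.** The model is that of Wei and Zou (2025), with richer private information and no fixed cost. Amador and Bagwell (2022) study regulation without any transfers. Among prior-free approaches, Guo and Shmaya (2025) minimize regret, and Bergemann, Heumann and Morris (2025) obtain optimal surplus ratios for power utility and unknown convex costs. Neither paper bounds the firm's receipts by its market revenue. Our worst case is the Zipf, or equal-revenue, demand curve, whose extremal role for an unregulated monopolist was shown by Kremer and Snyder (2018).

The closest quantitative results concern bilateral trade. Deng, Mao, Sivan and Wang (2022) proved that a constant share of first-best gains from trade is attainable without an outside subsidy. Liu, Qin, Ren and Wang (2026) showed that the sharp share is $1/2$, and Bergemann, Cai, Wang, Wu and Xu (2026) extended this to multidimensional types. Those guarantees use priors on both sides and hold on average over costs. They also require buyers to gain only on average over costs, so buyers can be charged to subsidize some seller types. Our guarantees and our no-subsidy constraint hold cost by cost. Proposition 3(ii) shows that the one-half guarantee fails under this constraint.

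The proofs borrow several ideas. Testing the firm's choice against a move toward a shrunken efficient output is a smoothness argument in the sense of Roughgarden (2015). Lemma D.1 is a form of the familiar equal-revenue bound. The exponential averages in Appendix D resemble the exponential clocks of Bergemann et al. (2026). Rationing to remove nonconcavities in revenue appears in Wilson (1988) and Loertscher and Muir (2022).

## 2 Environment

A monopolist chooses an output vector $q$ from a compact convex set $Q\subset\mathbb R^n_+$ that contains $0$. Consumers' gross value $V:\mathbb R^n_+\to\mathbb R$ is concave and continuously differentiable, with $V(0)=0$. Inverse demand is $P=\nabla V$ and market revenue is $R(q)=q\cdot P(q)$. Thus

$$
R(q)\le V(q)=\int_0^1R(tq)\,\frac{dt}{t}. \tag{2}
$$

The firm privately knows its cost function $C:Q\to[0,\infty]$, which is convex and lower semicontinuous, with $C(0)=0$. Infinite values represent private capacity limits. First-best surplus is

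$$
\mathrm{FB}(C)=\max_{y\in Q}\,[V(y)-C(y)].
$$

A *regulation* specifies the amount $r(q)$ that the firm keeps. It is an upper semicontinuous function $r:Q\to[-\infty,\infty)$ with $r(0)=0$ and

$$
r(q)\le R(q)\quad\text{for all }q\in Q. \tag{NS}
$$

The value $-\infty$ forbids an output. The tax $R(q)-r(q)$ can be collected as a common nonnegative charge on each unit sold, and it is rebated to consumers.

**Timing.** The regulator commits to $r$. The firm then chooses $q$ to maximize $r(q)-C(q)$, and consumers buy at the prices $P(q)$.

**Regulator's Objective.** The regulator puts weight $1$ on consumer surplus and weight $\alpha\in(0,1]$ on profit. Her payoff is

$$
W=V(q)-C(q)-(1-\alpha)[r(q)-C(q)].
$$

With complete information she could obtain $\mathrm{FB}(C)$.

**Definition 1.** A regulation *guarantees* $\rho$ if $W\ge\rho\,\mathrm{FB}(C)$ for every cost function $C$ and every profit-maximizing output.

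### 2.1 Preliminary analysis

Our upper bounds use one product and a constant marginal cost $c\in[0,1]$. They apply to every *no-subsidy mechanism*. By this we mean a possibly random direct mechanism that is incentive compatible and individually rational, and in which each type's expected receipts are at most the expected market revenue for that type.

**Lemma 1.** *In a no-subsidy mechanism, expected output $b(c)$ is nonincreasing and expected profit satisfies $\Pi(c)\ge\int_c^1b$. The profit $\Pi(0)$ is at most the expected market revenue of type $0$. The regulator's expected payoff at $c$ is at most $V(b(c))-cb(c)-(1-\alpha)\int_c^1b$.*

All proofs are in the Appendix. One market plays a special role.

**Example (Zipf demand).** Let $P(q)=\min\{1,1/q\}$ on $\mathbb R_+$. Revenue is $\min\{q,1\}$, and consumer value is

$$
Z(q)=\begin{cases}q,&q\le1,\\ 1+\ln q,&q\ge1.\end{cases}
$$

First-best surplus at cost $c\in(0,1)$ is $\ln(1/c)$. An unregulated firm produces one unit, so its share of the first best vanishes as $c\to0$.

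Let $\mathcal B$ be the set of nonincreasing functions $b:(0,1)\to[0,\infty)$ with $\int_0^1b\le1$. Since revenue never exceeds $1$, Lemma 1 places every no-subsidy output schedule in $\mathcal B$. A guarantee of $\rho$ in this market therefore requires some $b\in\mathcal B$ with

$$
w_b(c):=Z(b(c))-cb(c)-(1-\alpha)\int_c^1b\ \ge\ \rho\ln\frac1c\quad\text{for a.e. }c\in(0,1). \tag{Z}
$$

Define $\rho_\alpha$ as the supremum of the numbers $\rho$ for which (Z) has a solution in $\mathcal B$.

**Lemma 2.**

*(i) The supremum is attained. Any solution of (Z) with $\rho>0$ satisfies $\rho\le\alpha$ and $b\ge\rho$.*

*(ii) The function $b(c)=c^{-\alpha/(1+\alpha)}/(1+\alpha)$ solves (Z) with $\rho=\alpha/(1+\alpha)$. Hence $\alpha/(1+\alpha)\le\rho_\alpha\le\alpha$.*

*(iii) The number $\rho_1$ is the unique $\rho\in(0,1)$ such that*

$$
\rho\int_{c_0}^1\frac{\ln(1/c)}{1-c}\,dc+\frac{c_0-c_0^2/2}{1-\rho}=1, \tag{3}
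$$

*where $c_0\in(0,1)$ solves $\rho\ln(1/c_0)=1-c_0$. It is attained by taking $b(c)$ to be the smallest $x$ with $Z(x)-cx\ge\rho_1\ln(1/c)$.*

Solving (3) numerically gives $c_0\approx0.247$ and $\rho_1\approx0.539$.

### 2.2 Discussion

The main result uses the following condition.

**Assumption 1.** *$R$ is concave and continuously differentiable on $\mathbb R^n_+$.*

It holds for every linear demand system with concave $V$. It also holds for every demand curve allowed by Wei and Zou (2025), once revenue is continued linearly beyond the largest feasible output.

We exclude avoidable fixed costs because they rule out any guarantee relative to the first best. If a fixed cost exceeds maximal revenue but is less than maximal surplus, production is efficient and yet the firm will not operate without a subsidy.

## 3 Optimal Regulation

### 3.1 Concave revenue

**Definition 2.** For $b\in\mathcal B$ bounded away from zero, the *scale-averaged regulation* is

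$$
r_b(q)=\int_0^1b(u)\,R\!\left(\frac{q}{b(u)}\right)du=q\cdot\int_0^1P\!\left(\frac{q}{b(u)}\right)du.
$$

If the population were $b(u)$ times its actual size, the output $q$ would sell at the prices $P(q/b(u))$. The firm is paid the average of these hypothetical prices. The weights $b$ will depend only on $\alpha$.

**Proposition 1.** *Fix $\alpha\in(0,1]$.*

*(i) Suppose Assumption 1 holds and $b\in\mathcal B$ solves (Z) for some $\rho>0$. Then $r_b$ satisfies (NS) and guarantees $\rho$. In particular, $\rho_\alpha$ can be guaranteed in every such market, with any number of products.*

*(ii) For every $\rho>\rho_\alpha$, there are a single-product market and a smooth positive density of constant marginal costs on $[0,1]$ such that every no-subsidy mechanism has $\mathbb E[W]<\rho\,\mathbb E[\mathrm{FB}]$. In this market, inverse demand is smooth, strictly decreasing and reaches zero, and revenue is strictly concave.*

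For $\alpha=1$, the schedule in Lemma 2(ii) is $b(u)=1/(2\sqrt u)$. The substitution $t=2\sqrt u$ turns $r_b$ into the rule (1), which therefore guarantees $1/2$.

**Economic Interpretation.** Monopoly is most harmful when revenue is nearly flat over a long range of outputs. The firm then gains little from expanding, while consumers gain a great deal. Averaging imposes a tax where the revenue curve bends and withdraws it as output grows. The prospect of paying less tax takes the place of an output subsidy. Under Zipf demand, for example, rule (1) gives $r(q)=1-1/(4q)$ for $q\ge1/2$. The tax peaks at the monopoly output, and the firm produces $1/(2\sqrt c)$.

Part (i) transfers any guarantee from the Zipf market to every market with concave revenue. Two facts make this possible. First, the tangent planes of $R$ along the ray through the firm's chosen output bound the consumer value of every other output, even one with a different product mix. Second, revenue along that ray is a linear function plus a mixture of Zipf revenue curves. Both $V$ and $r_b$ are linear in $R$, so the Zipf inequalities can be added up.

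The rule is optimal in the worst case and need not be optimal in a given market. With linear demand, constant marginal cost and $\alpha=1$, rule (1) yields $39/64$ of the first best, while laissez-faire yields $3/4$.

**Relation to Alternative Regulatory Environments.** Proposition 1 bounds the value of subsidies under every prior. They can raise the regulator's expected payoff by a factor of at most $1/\rho_\alpha$. For $\alpha=1$ this factor is about $1.86$, and it is sharp because subsidies then achieve the first best. For general $\alpha$, the Loeb–Magat payment $r=V$ guarantees $\alpha$. By Lemma 2, taxes alone recover at least the fraction $1/(1+\alpha)$ of that guarantee, and so nearly all of it when the regulator cares mostly about consumers.

Removing taxes is far more costly. A regulation is *without transfers* if $r(q)\in\{R(q),-\infty\}$ for every $q$. This class includes laissez-faire, price caps, and any other restriction on the set of permitted prices.

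**Proposition 2.** *For every $\varepsilon>0$, there are a single-product market with the demand properties in Proposition 1(ii) and a finitely supported prior over constant marginal costs such that every regulation without transfers has $\mathbb E[W]<\varepsilon\,\mathbb E[\mathrm{FB}]$.*

### 3.2 Arbitrary demand

We now drop Assumption 1 and allow the regulator to ration. A *split* is a finite list of shares $w_j\ge0$, summing to one, and points $z_j\in Q$. A randomly selected share $w_j$ of consumers faces the prices $P(z_j)$, and $z_j=0$ means exclusion. Resale is impossible. Output, consumer value and market revenue are

$$
\sum_jw_jz_j,\qquad\sum_jw_jV(z_j),\qquad\sum_jw_jR(z_j).
$$

A *regulation with rationing* assigns to each permitted output $q$ a split with that output, together with a payment $r(q)$ no greater than the split's revenue. The split's consumer value replaces $V(q)$ in $W$. Since $V$ is concave, splits do not raise the first best. Lemma 1 and Proposition 1(ii) also hold for mechanisms that use splits.

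**Proposition 3.**

*(i) In every market, with any number of products, some regulation with rationing guarantees $\alpha/(2+2\ln2)$.*

*(ii) For every $\rho>1/(1+\pi^2/6)$, there are a single-product market and a prior over constant marginal costs such that every no-subsidy mechanism, with or without splits, has $\mathbb E[W]<\rho\,\mathbb E[\mathrm{FB}]$.*

*(iii) For every $\rho>0$, there is a single-product market in which no regulation without rationing guarantees $\rho$.*

**Economic Interpretation.** A low-cost firm can imitate a high-cost firm, so it must be given a rent. If revenue falls steeply with output, no uniform price both pays that rent and serves many consumers. A split lets one group of consumers pay a high price to fund the rent while another group buys cheaply. The two groups compete for shares of the same population, which is the source of the bound in part (ii).

## 4 Conclusion

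With concave revenue, a ban on subsidies need never cost a utilitarian regulator half of the available surplus, whereas a ban on all transfers can cost nearly all of it. The tax that achieves the sharp guarantee requires only knowledge of demand. A constant guarantee survives for arbitrary demand if consumers can be rationed.

Two questions remain open. For arbitrary demand, we have only located the sharp utilitarian constant between $1/(2+2\ln2)$ and $1/(1+\pi^2/6)$. With avoidable fixed costs, the natural benchmark is complete-information Ramsey pricing, and our results do not cover it.

## Appendix A. Proof of Lemmas 1 and 2

**Lemma 1.** By incentive compatibility, $\Pi$ is a maximum of affine functions of $c$, and $-b(c)$ is a subgradient at $c$. Hence $b$ is nonincreasing and $\Pi(c)=\Pi(1)+\int_c^1b\ge\int_c^1b$. Type $0$ has no cost, so its profit equals its receipts, which are at most its market revenue. By Jensen's inequality, expected consumer value at $c$ is at most $V(b(c))$, with or without splits. This gives the last claim. ∎

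**Lemma 2(i).** Every $b\in\mathcal B$ satisfies $cb(c)\le1$. By Helly's theorem, any sequence in $\mathcal B$ has a subsequence that converges a.e., and its limit lies in $\mathcal B$ by Fatou's lemma. Dominated convergence shows that $\mathcal B$ is a compact convex subset of $L^1((0,1),c\,dc)$, and that $w_b$ converges a.e. along such a subsequence. The supremum is therefore attained. We also record that

$$
-2\le w_b(c)\le\ln(1/c). \tag{4}
$$

Now let $b$ solve (Z), and put $b_1=b(1-)\le1$. Since $Z(x)\le x$ and $\ln(1/c)\ge1-c$, condition (Z) gives $\rho\le b(c)-(1-\alpha)b_1$ a.e. Letting $c\to1$ yields $\rho\le\alpha b_1$. Thus $\rho\le\alpha$ and $b\ge b_1\ge\rho$.

**Lemma 2(ii).** Put $\kappa=\alpha/(1+\alpha)$. Then $b(c)=(1-\kappa)c^{-\kappa}$ and $\int_c^1b=1-c^{1-\kappa}$, so $b\in\mathcal B$. Write $L=\ln(1/c)$ and $\Delta(L)=w_b(c)-\kappa L$. The function $\Delta$ is continuous, and $\Delta(0)=0$. Where $b<1$,

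$$
\Delta'(L)=\kappa\left[(1-\kappa)e^{\kappa L}+\kappa e^{-(1-\kappa)L}-1\right]\ge0
$$

by convexity of the exponential. Where $b\ge1$,

$$
\Delta(L)=\alpha+\ln(1-\kappa)-(\alpha-\kappa)e^{-(1-\kappa)L},
$$

which is increasing in $L$. Hence $\Delta\ge0$.

**Lemma 2(iii).** For $\rho\in(0,1)$, let $b_\rho(c)$ be the smallest $x$ with $Z(x)-cx\ge\rho\ln(1/c)$. On $[c_0,1)$ it equals $\rho\ln(1/c)/(1-c)$, which is decreasing.

On $(0,c_0)$, the variable $u=cb_\rho(c)$ increases from $0$ to $c_0$ and solves $1+\ln u-u=(1-\rho)\ln c$. Therefore

$$
\frac{d\ln u}{d\ln c}=\frac{1-\rho}{1-u}<1,
$$

because $u<c_0<(1-c_0)/\ln(1/c_0)=\rho$. So $b_\rho$ is decreasing there too. Moreover,

$$
\int_0^{c_0}b_\rho(c)\,dc=\int u\,d\ln c=\int_0^{c_0}\frac{1-u}{1-\rho}\,du=\frac{c_0-c_0^2/2}{1-\rho}.
$$

Thus $\int_0^1b_\rho$ is the left side of (3). It is continuous and strictly increasing in $\rho$, with limits $0$ and $\infty$. When $\alpha=1$, every solution of (Z) is at least $b_\rho$ a.e. Hence (Z) is solvable in $\mathcal B$ exactly when $\int_0^1b_\rho\le1$. ∎

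## Appendix B. Proof of Proposition 1

### B.1 The guarantee

Write $r=r_b$. By Lemma 2(i), $b\ge\rho$ and $\rho\le\alpha$. Thus $r$ is continuously differentiable, with $r(0)=0$. Fix $q\in Q$ and define

$$
g(t)=R(tq),\qquad\mu(t)=g(t)-tg'(t),\qquad p=\nabla r(q)=\int_0^1\nabla R\!\left(\frac q{b(u)}\right)du.
$$

The function $\mu$ is continuous and nondecreasing, with $\mu(0)=0$. Concavity of $R$ gives the tangent inequality

$$
R(x)\le\mu(t)+\nabla R(tq)\cdot x\qquad\text{for all }x\in\mathbb R^n_+,\ t\ge0. \tag{5}
$$

*Step 1: No subsidy.* Take $t=1$ and $x=q/b(u)$ in (5), multiply by $b(u)$, and integrate. Since $\mu(1)\ge0$ and $\int_0^1b\le1$, we obtain $r(q)\le\mu(1)+g'(1)=R(q)$.

*Step 2: Reduction to a ray.* For $y\in Q$, take $t=1/b(u)$ and $x=uy$ in (5). Divide by $u$ and integrate. By (2),

$$
V(y)-p\cdot y\le A:=\int_0^1\mu\!\left(\frac1{b(u)}\right)\frac{du}u. \tag{6}
$$

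*Step 3: A scalar inequality.* For $x>0$, let $\gamma(x)$ be the Lebesgue measure of $\{u:b(u)>x\}$, and let $\varphi(x)=\int_0^1\min\{x,b(u)\}\,du$. Condition (Z) forces $b$ to be unbounded, so $\gamma(x)>0$. We claim that

$$
\rho\ln\frac1{\gamma(x)}\le Z(x)-(1-\alpha)\varphi(x)-\alpha x\gamma(x). \tag{7}
$$

Set $b(1+)=0$. For each $c\in(0,1]$, the inequality

$$
\rho\ln(1/c)\le Z(x)-cx-(1-\alpha)\int_c^1b
$$

holds at $x=b(c-)$ and at $x=b(c+)$. This follows by taking limits in (Z), except for the case $c=1$, $x=0$, which is trivial. Since $Z$ is concave, the inequality holds for all $x\in[b(c+),b(c-)]$.

Given $x>0$, take $c=\gamma(x)$. Then $x$ lies in this interval and $\int_c^1b=\varphi(x)-cx$. This proves (7).

*Step 4: Decomposition along the ray.* Let $\sigma=g'(1/\rho)$. In this step, all integrals with respect to $d\mu(s)$ are over $(0,1/\rho]$. Since $d\mu(s)=-s\,dg'(s)$, for $0\le t\le1/\rho$ we have

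$$
g'(t)=\sigma+\int\frac{\mathbf 1\{s>t\}}s\,d\mu(s),\qquad g(t)=\sigma t+\int\min\{t/s,1\}\,d\mu(s).
$$

Both $1$ and $1/b(u)$ lie in this range of $t$. Tonelli's theorem gives

$$
\begin{aligned}
V(q)&=\int_0^1g(t)\,\frac{dt}t=\sigma+\int Z(1/s)\,d\mu(s),\\
r(q)&=\int_0^1b(u)\,g(1/b(u))\,du=\sigma+\int\varphi(1/s)\,d\mu(s),\\
p\cdot q&=\int_0^1g'(1/b(u))\,du=\sigma+\int\frac{\gamma(1/s)}s\,d\mu(s),\\
A&=\int\!\!\int_0^1\mathbf 1\{b(u)\le1/s\}\,\frac{du}u\,d\mu(s)=\int\ln\frac1{\gamma(1/s)}\,d\mu(s).
\end{aligned}
$$

Integrate (7) at $x=1/s$ with respect to $d\mu(s)$. The terms in $\sigma$ cancel, leaving $\rho A\le V(q)-(1-\alpha)r(q)-\alpha\,p\cdot q$. Together with (6), this gives

$$
\rho V(y)\le V(q)-(1-\alpha)r(q)+p\cdot(\rho y-\alpha q). \tag{8}
$$

*Step 5: The firm's choice.* Let $q$ maximize $r-C$, and let $y$ be efficient. Both have finite cost. For small $\eta>0$, the point $x_\eta=q+\eta(\rho y-\alpha q)$ is a convex combination of $q$, $y$ and $0$, because $\rho\le\alpha$. Optimality of $q$ and convexity of $C$ imply

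$$
r(x_\eta)-r(q)\le C(x_\eta)-C(q)\le\eta\,[\rho C(y)-\alpha C(q)].
$$

Dividing by $\eta$ and letting $\eta\to0$ yields $p\cdot(\rho y-\alpha q)\le\rho C(y)-\alpha C(q)$. Substituting in (8),

$$
\rho\,\mathrm{FB}(C)=\rho[V(y)-C(y)]\le V(q)-(1-\alpha)r(q)-\alpha C(q)=W.\qquad∎
$$

### B.2 Sharpness

Fix $\rho>\rho_\alpha$. Let $\mathcal F$ be the convex set of smooth positive densities on $[0,1]$, with the supremum norm. Define

$$
\Phi(b,f)=\int_0^1\left[w_b(c)-\rho\ln(1/c)\right]f(c)\,dc.
$$

This function is affine and continuous in $f$. It is concave in $b$, and it is continuous in $b$ by (4) and the proof of Lemma 2(i).

Sion's (1958) theorem says that, for a continuous concave–convex function on a product of convex sets whose first factor is compact, $\max\inf=\inf\max$. Every $b\in\mathcal B$ violates (Z) on a set of positive measure, so $\inf_f\Phi(b,f)<0$. This infimum is upper semicontinuous in $b$, so its maximum over $\mathcal B$ is attained and is negative. Hence some $f\in\mathcal F$ satisfies

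$$
\max_{b\in\mathcal B}\int_0^1w_b(c)f(c)\,dc<\rho\int_0^1\ln(1/c)f(c)\,dc. \tag{9}
$$

For an integer $N\ge1$, consider the inverse demand

$$
P_N(q)=(1+q^N)^{-1/N}-q/N, \tag{10}
$$

and let $Q$ be the interval from $0$ to its root. This function is smooth and strictly decreasing. Marginal revenue $(1+q^N)^{-1-1/N}-2q/N$ is strictly decreasing. Also $P_N\le\min\{1,1/q\}$, and $P_N$ converges to this bound uniformly on compact sets. Consequently $R_N\le1$, $V_N\le Z$, and first-best surplus converges to $\ln(1/c)$ from below.

By Lemma 1, every no-subsidy mechanism in this market has an output schedule $b\in\mathcal B$ and an expected payoff of at most $\int w_bf$. By dominated convergence, $\rho\,\mathbb E[\mathrm{FB}]$ tends to the right side of (9) as $N\to\infty$. Any sufficiently large $N$ therefore proves part (ii). ∎

## Appendix C. Proof of Proposition 2

Choose $\delta\in(0,1)$ and an integer $J$ with $\delta+1/J<\varepsilon$. Choose $L_1<\dots<L_J$ with $\delta L_1\ge1$ and $\delta L_{j+1}\ge L_j+2$. Give the cost $c_j=e^{-L_j}$ a probability proportional to $1/L_j$. Use the demand (10), with $N$ so large that $R_N>1-c_J$ on $[1,1/c_J]$.

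Fix a regulation without transfers, and let $q_j$ be the output of type $c_j$. Call $j$ *successful* if total surplus at $c_j$ is at least $\delta L_j$. Success implies $Z(q_j)\ge\delta L_j$, while nonnegative profit implies $c_jq_j\le1$. So a successful type satisfies

$$
1\le e^{\delta L_j-1}\le q_j\le e^{L_j}.
$$

Suppose $i<j$ are both successful. Then $q_j\ge e^{L_i+1}\ge eq_i$, so $q_j-q_i\ge1$. Type $c_j$ weakly prefers $q_j$ to $q_i$, which gives the contradiction

$$
c_J\le c_j(q_j-q_i)\le R_N(q_j)-R_N(q_i)<c_J.
$$

Thus at most one type is successful. Up to a common normalizing factor, expected total surplus is at most $1+\delta J$, while $\mathbb E[\mathrm{FB}]\to J$ as $N\to\infty$. Since $W$ is at most total surplus, the result follows. ∎

## Appendix D. Proof of Proposition 3

### D.1 The guarantee

For $c\in\mathbb R^n$, define first-best surplus and monopoly profit at the linear cost $c$:

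$$
S(c)=\max_{z\in Q}\,[V(z)-c\cdot z],\qquad M(c)=\max_{z\in Q}\,[R(z)-c\cdot z].
$$

Both are convex and Lipschitz, and $0\le M\le S$. If $z$ attains $S(c)$, then shrinking $z$ toward $0$ cannot raise surplus, so

$$
R(z)\ge c\cdot z. \tag{11}
$$

**Lemma D.1.** *For $a,c\in\mathbb R^n$ and $\lambda\in(0,1]$,*

$$
S((1-\lambda)a+\lambda c)\le S(c)+M(a)\ln(1/\lambda).
$$

*Proof.* Let $h(t)=S(a+t(c-a))$, and let $z_t$ attain this maximum. Then $h'(t)=-(c-a)\cdot z_t$ a.e. By (11), $M(a)\ge R(z_t)-a\cdot z_t\ge t(c-a)\cdot z_t$. Hence $-h'(t)\le M(a)/t$. Integrate from $\lambda$ to $1$. ∎

Set

$$
\rho=\frac1{2+2\ln2},\qquad\theta=2\rho,\qquad G=(1-\theta)S+\theta M,
$$

so that $1-\theta=2\rho\ln2$. A *path* consists of a vector $a\in\mathbb R^n$, a horizon $\bar t\ge0$, and a step function $t\mapsto c_t\in\mathbb R^n$ on $[0,\bar t]$. For each path, put

$$
p_t=e^{-t}a+\int_0^te^{s-t}c_s\,ds,\qquad J=\theta M(a)+\int_0^{\bar t}\left[G(c_t)-\rho S(p_t)\right]dt.
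$$

The payment rule is

$$
r(q)=\inf_{\text{paths}}\,\{p_{\bar t}\cdot q+J\}. \tag{12}
$$

It is upper semicontinuous, as an infimum of affine functions. Paths of length zero show that

$$
r(q)\le a\cdot q+\theta M(a)\qquad\text{for all }a\in\mathbb R^n. \tag{13}
$$

**Lemma D.2.** *Every path has $J\ge0$. Consequently $r(0)=0$.*

*Proof.* Let $\lambda_t=1-e^{-t/2}$. Then $p_t=(1-\lambda_t)p_{t/2}+\lambda_t\bar c_t$, where $\bar c_t=\lambda_t^{-1}\int_{t/2}^te^{s-t}c_s\,ds$. Apply Lemma D.1, and then convexity of $S$ and $M$:

$$
S(p_t)\le\int_{t/2}^t\frac{e^{s-t}}{\lambda_t}S(c_s)\,ds+\left[e^{-t/2}M(a)+\int_0^{t/2}e^{s-t/2}M(c_s)\,ds\right]\ln\frac1{\lambda_t}.
$$

Integrate over $t\in(0,\bar t)$. All terms are nonnegative, so we may exchange the order of integration and enlarge the ranges. With $\xi=e^{-s/2}$, the coefficient of $S(c_s)$ is at most

$$
\int_s^{2s}\frac{e^{s-t}}{\lambda_t}\,dt=\frac{2[\ln(1+\xi)-\xi+\xi^2]}{\xi^2}=2-2\int_0^1\frac{u\,du}{1+\xi u}\le2\ln2.
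$$

The coefficient of $M(c_s)$ is at most

$$
\int_{2s}^\infty e^{s-t/2}\ln\frac1{\lambda_t}\,dt=2e^s\int_0^{e^{-s}}\ln\frac1{1-x}\,dx\le2,
$$

because the last integrand is increasing and has mean $1$ on $(0,1)$. The same computation with $s=0$ bounds the coefficient of $M(a)$ by $2$. Multiplying by $\rho$ gives $J\ge0$, so $r(0)\ge0$.

Finally, $M(a)=0$ when all coordinates of $a$ are large. Thus (13) gives $r(0)\le0$. ∎

Define

$$
v(q)=\inf_{c\in\mathbb R^n}\,\{c\cdot q+G(c)\}.
$$

This is finite on $Q$, because $G\ge M$ implies $v\ge R$.

**Lemma D.3.** *If $q\in Q$ and $r(q)>-\infty$, some split has output $q$, consumer value at least $v(q)$, and revenue at least $r(q)$.*

*Proof.* The outcomes of splits form the convex hull of $\{(z,V(z),R(z)):z\in Q\}$, which is compact. Suppose it is disjoint from $\{q\}\times[v(q),\infty)\times[r(q),\infty)$. Strict separation gives $c\in\mathbb R^n$ and $\beta_1,\beta_2\ge0$ with

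$$
\Lambda:=\max_{z\in Q}\,[\beta_1V(z)+\beta_2R(z)-c\cdot z]<\beta_1v(q)+\beta_2r(q)-c\cdot q.
$$

Taking $z=q$ shows that $\beta_1$ and $\beta_2$ are not both zero. Normalize so that $\beta_1+\beta_2=1$.

Since $V\ge R$, we have $\Lambda\ge M(c)$. Evaluating at a point that attains $S(c)$ and using (11) gives $\Lambda\ge\beta_1S(c)$. By (13) and the definition of $v$, the right side of the strict inequality is at most

$$
\beta_1G(c)+\beta_2\theta M(c)=(1-\theta)\beta_1S(c)+\theta M(c)\le\Lambda.
$$

This is a contradiction. ∎

*Proof of part (i).* Pair the payment (12) with the splits from Lemma D.3. This is a regulation with rationing. Let $q$ maximize $r-C$, and let $y$ be efficient. Since $r(0)=0$, both $r(q)$ and $C(q)$ are finite.

Fix $c\in\mathbb R^n$ and $\varepsilon>0$. Put $\eta=1-e^{-\varepsilon}$ and $x=(1-\eta)q+\eta\rho y\in Q$. Take any path, with endpoint $p=p_{\bar t}$ and value $J$, and extend it for time $\varepsilon$ with $c_t=c$. The new endpoint is $(1-\eta)p+\eta c$. On the added interval, $S(p_t)\ge V(y)-p_t\cdot y$, so

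$$
\int_{\bar t}^{\bar t+\varepsilon}S(p_t)\,dt\ge\varepsilon V(y)-\eta\,p\cdot y-(\varepsilon-\eta)\,c\cdot y.
$$

Using the extended path in (12) gives

$$
r(q)\le p\cdot x+J+\eta\,c\cdot q+\varepsilon G(c)-\rho\varepsilon V(y)+\rho(\varepsilon-\eta)\,c\cdot y.
$$

Taking the infimum over the original path replaces $p\cdot x+J$ by $r(x)$. Optimality of $q$ and convexity of $C$ also give $r(x)-r(q)\le\eta[\rho C(y)-C(q)]$. Combine these inequalities, divide by $\varepsilon$, and let $\varepsilon\to0$. We obtain

$$
\rho[V(y)-C(y)]\le c\cdot q+G(c)-C(q).
$$

Since $c$ is arbitrary, $v(q)-C(q)\ge\rho\,\mathrm{FB}(C)$.

Let $\hat v\ge v(q)$ be the consumer value of the split at $q$. By (2), $\hat v$ is at least the split's revenue, and hence at least $r(q)$. Therefore

$$
W=\alpha[\hat v-C(q)]+(1-\alpha)[\hat v-r(q)]\ge\alpha\rho\,\mathrm{FB}(C).\qquad∎
$$

### D.2 Upper bounds

Fix $H\ge2$ and $e^H<K<N$. Let $Q=[0,N]$ and

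$$
R(q)=\begin{cases}\min\{q,1\},&q\le e^H,\\ H/\ln q,&q>e^H.\end{cases}
$$

Inverse demand $R(q)/q$ is continuous, nonincreasing and at most $1$. First-best surplus is $\ln(1/c)$ for $c\in[e^{-H},1]$. At $c=0$ it is $V(N)$, which tends to infinity with $N$. Because $P\le1$, a type $c$ with expected output $b(c)$ generates total surplus of at most $(1-c)b(c)$.

*Proof of part (ii).* Take a prior proportional to the measure with density $1/(1-c)$ on $[e^{-H},1-1/H]$ and an atom of mass $1/V(N)$ at $0$. The integral of first-best surplus against this measure is

$$
1+\int_{e^{-H}}^{1-1/H}\frac{\ln(1/c)}{1-c}\,dc,
$$

which tends to $1+\pi^2/6$ as $H\to\infty$.

Fix any no-subsidy mechanism. By Lemma 1, the positive cost types contribute at most $\int_0^1b\le\Pi(0)$ to the integral of total surplus. Let $w$ be the expected share of consumers in groups with $z_j>K$ when $c=0$. Then

$$
\Pi(0)\le1-w+H/\ln K,
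$$

and consumer value at $c=0$ is at most $V(K)+wV(N)$. The integral of total surplus is therefore at most

$$
1+\frac H{\ln K}+\frac{V(K)}{V(N)}.
$$

Choosing $H$, then $K$, and then $N$ sufficiently large proves the claim. ∎

*Proof of part (iii).* Choose $K$ so that $H/\ln K<\rho(1-e^{-H})$, and then $N$ so that $V(K)<\rho V(N)$. Suppose a regulation without rationing guarantees $\rho$.

Type $0$ must then produce more than $K$, so $\Pi(0)\le H/\ln K$. For $c\in[e^{-H},1)$, the guarantee requires $(1-c)b(c)\ge\rho\ln(1/c)$, and hence $b(c)\ge\rho$. Lemma 1 now gives $\Pi(0)\ge\rho(1-e^{-H})$, a contradiction. ∎
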